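\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\sym}{sym}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{A short proof of the quantum Chevalley formula for the cotangent bundle of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group and $P$ a parabolic subgroup. We give a short proof of Su's formula for quantum multiplication by divisors in the stable basis of $T^*(G/P)$. The classical part follows from unique factorization, and the quantum part from Serre duality on $\PP^1$. The proof needs no restriction formula, dual basis, reduced virtual class or theory of broken curves. It also supplies a sign in the quantum parameter that the original statement omits.
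\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the computation of quantum multiplication by divisors on $T^*\cP$, where $\cP=G/P$ is a flag variety. These cotangent bundles are the basic examples of symplectic resolutions. Braverman, Maulik and Okounkov \cite{BMO} treated the full flag variety. Maulik and Okounkov \cite{MO} introduced stable bases and treated Nakajima varieties, which include the $T^*\cP$ of type $A$. The formula for all $G$ and $P$ is due to Su \cite{Su}. Its classical part was later reproved with the degenerate affine Hecke algebra in \cite{MNS}. Danilenko \cite{Dan1,Dan2} found analogous formulas for slices of the affine Grassmannian, and Chan, Chan, Chow and Lam \cite{CCCL} computed the action of shift operators on the stable basis of $T^*\cP$.

We use the notation of \cite{Su}. Fix a maximal torus and a Borel subgroup $A\subset B\subset P$. Let $\mathfrak t$ be the Lie algebra of $A$, and let $W$, $R^\pm$ and $\Delta$ be the Weyl group, the positive and negative roots, and the simple roots. The parabolic $P$ corresponds to a subset $I\subset\Delta$, with Weyl group $W_P$ and positive roots $R_P^+$. Write $\sigma_\alpha$ for the reflection in $\alpha$, and put
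\[X=T^*\cP,\qquad m=\dim\cP,\qquad \Phi=R^+\setminus R^+_P,\qquad \bar y=yW_P .\]
The torus $T=A\times\CC^*$ acts on $X$, with $\CC^*$ acting on the fibers by the weight $-\hbar$. A weight $\lambda$ orthogonal to $I^\vee$ gives a line bundle $G\times_P\CC_\lambda$ on $\cP$, whose first Chern class pulls back to $D_\lambda\in H^2_T(X)$. For $\alpha\in\Phi$, let $d(\alpha)\in H_2(X,\mathbb Z)$ be the class with $(D_\lambda,d(\alpha))=-(\lambda,\alpha^\vee)$ for all $\lambda$. The stable basis $\stab_+(\bar y)$ is recalled in Section \ref{sec:stable}. In the quantum product we count curves of degree $d$ with the weight
\begin{equation}\label{sign}
(-1)^{(\kappa,d)}q^d,\qquad \kappa=c_1(T\cP).
\end{equation}

\begin{thm}[\cite{Su}]\label{main}
For every $y\in W$,
\begin{align*}
D_\lambda\ast\stab_+(\bar y)={}&y(\lambda)\stab_+(\bar y)-\hbar\sum_{\alpha\in R^+,\ y\alpha\in R^-}(\lambda,\alpha^\vee)\stab_+(\overline{y\sigma_\alpha})\\
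&-\hbar\sum_{\alpha\in\Phi}(\lambda,\alpha^\vee)\frac{q^{d(\alpha)}}{1-q^{d(\alpha)}}\Big(\stab_+(\overline{y\sigma_\alpha})+\eta_\alpha\stab_+(\bar y)\Big),
\end{align*}
where $\eta_\alpha=\prod_{\beta\in R_P^+}(\sigma_\alpha\beta/\beta)$.
\end{thm}

The sign in (\ref{sign}) is a change of variables, of the kind made in \cite{MO}. To count curves with the weight $q^d$, replace $q^{d(\alpha)}$ by $(-1)^{(\kappa,d(\alpha))}q^{d(\alpha)}$ in the theorem. The arXiv text of \cite{Su} has no such sign, because it asserts that $(\kappa,d)$ is always even. This is true for $P=B$ but false for $\PP^2$, and Remark \ref{rem:sign} checks directly that the sign is needed.

The $G\times\CC^*$-equivariant form of the theorem also follows quickly. Let $w\mapsto\tilde w$ be the action of $W$ on $\sym\mathfrak t^*[\hbar]$ in which a simple reflection acts by $\tilde\sigma_\alpha=\frac{\hbar}{\alpha}+\frac{\alpha-\hbar}{\alpha}\sigma_\alpha$.

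\begin{thm}[\cite{Su}]\label{Gmain}
Put $e_P=\prod_{\beta\in R_P^+}(\beta-\hbar)$. For $f\in H^*_{G\times\CC^*}(X)\simeq(\sym\mathfrak t^*)^{W_P}[\hbar]$,
\[D_\lambda\ast f=\lambda f+\hbar\sum_{\alpha\in\Phi}(\lambda,\alpha^\vee)\frac{q^{d(\alpha)}}{1-q^{d(\alpha)}}\left(\frac{\tilde\sigma_\alpha(e_Pf)}{e_P}-\eta_\alpha f\right).\]
\end{thm}

As in \cite{MO,Su}, a degree count reduces Theorem \ref{main} to a computation modulo $\hbar^2$. For this reduction and computation, Su uses the duality of opposite stable bases, the restriction formula of the separate paper \cite{SuRes}, the reduced virtual class, the theorem of Okounkov and Pandharipande on broken curves \cite{OP}, and the weight computation \cite[Lemma 11.1.3]{MO}. We use none of these. Our inputs are the defining properties of the stable basis, the divisor and unit axioms, and the localization formula for stable maps. Three observations do the work.
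\begin{enumerate}
\item An off-diagonal classical coefficient can be nonzero only if $w\lambda-y\lambda$ divides a product of roots. This forces $\bar w=\overline{y\sigma_\alpha}$, and one congruence then gives its value.
\item Localization can be carried out on the smooth space of stable maps to $\cP$. There each noncontracted component of a map gives a trivial quotient of $H^1(f^*\Omega_\cP)$, hence a factor $\hbar$.
\item For a map with irreducible domain, Serre duality cancels the obstructions against the deformations, so their weights never have to be computed.
\end{enumerate}

Several ideas are borrowed. The induction over leaves in Lemma \ref{key} is the one used to characterize stable envelopes in \cite{MO}. That quantum corrections are correspondences over $\mathfrak g^*$ is from \cite{BMO}. Observations (2) and (3) are elementary substitutes for the cited results of \cite{OP} and \cite{MO}, and were suggested by them. Su remarks that the scalar term can be determined from $D_\lambda\ast1=D_\lambda$, and we obtain it that way. The correspondences in the last section are those of \cite{SuRes}.

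Section \ref{sec:stable} recalls the stable basis and shows how to expand a class in it. Section \ref{sec:T} proves Theorem \ref{main}, treating the classical and the quantum part in turn. Section \ref{sec:G} deduces Theorem \ref{Gmain}.

\section{The stable basis of $T^*\cP$}\label{sec:stable}

Cohomology has complex coefficients. Let $S=H_T^*(\mathrm{pt})=\sym\mathfrak t^*[\hbar]$. Congruences modulo powers of $\hbar$ are taken in the ring $S_{(\hbar)}$ of fractions whose denominator is not divisible by $\hbar$.

\subsection{Fixed points and invariant curves}\label{sec:curves}
The fixed points of $X$ are the points $\bar y\in W/W_P$ of the zero section. The weights of $T_{\bar y}\cP$ are $-y\alpha$ and those of the fiber $T^*_{\bar y}\cP$ are $y\alpha-\hbar$, for $\alpha\in\Phi$. We put
\[\epsilon_{\bar y}=\prod_{\alpha\in\Phi}y\alpha,\qquad\text{so that}\qquad e(T_{\bar y}X)\equiv(-1)^m\epsilon_{\bar y}^2\pmod\hbar .\]

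The point $\bar y$ has an $A$-stable neighborhood in $\cP$ isomorphic to $T_{\bar y}\cP$, and no two weights of this representation are proportional. So the irreducible invariant curves in $\cP$ through $\bar y$ are the closures of the coordinate axes. These are orbits $C_{y,\alpha}\simeq\PP^1$ of root $SL_2$ subgroups, joining $\bar y$ to $\overline{y\sigma_\alpha}$ for $\alpha\in\Phi$. For $\gamma\in H_T^*(X)$, localization on $\PP^1$ gives
\begin{equation}\label{gkm}
\gamma|_{\overline{y\sigma_\alpha}}-\gamma|_{\bar y}=y\alpha\cdot\int_{C_{y,\alpha}}\gamma\ \in\ y\alpha\cdot S .
\end{equation}
Since $D_\lambda|_{\bar y}=y\lambda$, the case $\gamma=D_\lambda$ shows that $C_{y,\alpha}$ has degree $d(\alpha)$.

Call $\lambda$ \emph{regular} if $(\lambda,\alpha^\vee)>0$ for all $\alpha\in\Phi$. Regular weights have stabilizer $W_P$, and they span the space of weights orthogonal to $I^\vee$. For regular $\lambda$, the difference $y\sigma_\alpha\lambda-y\lambda$ is a nonzero multiple of $y\alpha$. Hence the points $\overline{y\sigma_\alpha}$, $\alpha\in\Phi$, are distinct.

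\subsection{Stable leaves}
The moment map $\mu:X\to\mathfrak g^*$ embeds $X$ as a subbundle of the trivial bundle $\cP\times\mathfrak g^*$. The stable leaf $\Leaf_+(\bar y)$ is the conormal bundle of the cell $ByP/P$, an affine space of dimension $m$. The union of the leaves is the closed set
\[\Lambda=\mu^{-1}(\mathfrak b^\perp),\qquad \mathfrak b=\operatorname{Lie}B .\]
A class is \emph{supported} on a closed set if its restriction to the complement is zero.

\subsection{Stable basis}
The following is \cite[Theorem 3.3.4]{MO} for $X$, and it serves as the definition of the stable basis. The symbol $\le$ denotes the Bruhat order.

\begin{thm}[\cite{MO}]\label{def}
There are unique classes $\stab_+(\bar y)\in H_T^{2m}(X)$ such that
\begin{enumerate}
\item $\stab_+(\bar y)$ is supported on $\bigcup_{\bar w\le\bar y}\Leaf_+(\bar w)$;
\item $\stab_+(\bar y)|_{\bar y}=\prod_{\alpha\in\Phi,\ y\alpha\in R^+}y\alpha\cdot\prod_{\alpha\in\Phi,\ y\alpha\in R^-}(y\alpha-\hbar)$;
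\item $\stab_+(\bar y)|_{\bar w}$ is divisible by $\hbar$ for $\bar w\ne\bar y$.
\end{enumerate}
\end{thm}

Up to sign, the product in (2) is the Euler class of the normal space to $\Leaf_+(\bar y)$ at $\bar y$. By (2) and (3),
\begin{equation}\label{modh}
\stab_+(\bar y)|_{\bar w}\equiv\delta_{\bar y,\bar w}\,\epsilon_{\bar y}\pmod\hbar ,
\end{equation}
so these classes form a basis after localization. All our expansions in this basis come from one lemma.

\begin{lem}\label{key}
Let $\gamma\in H^{2m+2j}_T(X)$ be supported on $\Lambda$.
\begin{enumerate}
\item We have $\gamma=\sum_{\bar w}a_{\bar w}\stab_+(\bar w)$ for homogeneous polynomials $a_{\bar w}\in S$ of degree $j$, and $\gamma|_{\bar w}\equiv a_{\bar w}\epsilon_{\bar w}\pmod\hbar$.
\item Suppose that $j=1$ and that $\gamma|_{\bar w}\equiv\hbar\,c_{\bar w}\epsilon_{\bar w}\pmod{\hbar^2}$ for all $\bar w$, where the $c_{\bar w}$ are rational functions on $\mathfrak t$. Then the $c_{\bar w}$ are constants, and $\gamma=\hbar\sum_{\bar w}c_{\bar w}\stab_+(\bar w)$.
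\end{enumerate}
\end{lem}

\begin{proof}
For a downward closed set $\Sigma\subset W/W_P$, the union $\Lambda_\Sigma$ of the corresponding leaves is closed, being the part of $\Lambda$ over a union of Schubert varieties. Suppose $\gamma$ is supported on $\Lambda_\Sigma$. Choose a maximal $\bar y\in\Sigma$ and let $U=X\setminus\Lambda_{\Sigma\setminus\{\bar y\}}$. The leaf $L=\Leaf_+(\bar y)$ is smooth and closed in $U$, and $H_T^*(L)=S$. By the Gysin sequence, $\gamma|_U$ and $\stab_+(\bar y)|_U$ both lie in $S\cdot[L]$. The latter is $\pm[L]$ by Theorem \ref{def}(2). So for some $a\in S$, the class $\gamma-a\stab_+(\bar y)$ is supported on $\Lambda_{\Sigma\setminus\{\bar y\}}$. Induction on $|\Sigma|$ gives the expansion in (1), and (\ref{modh}) gives the congruence.

In (2), each $a_{\bar w}$ is a linear form, and it is divisible by $\hbar$ by (1). Hence it is a constant times $\hbar$. Restricting to $\bar w$ and using (\ref{modh}) shows that this constant is $c_{\bar w}$.
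\end{proof}

\section{$T$-equivariant quantum multiplication on $T^*\cP$}\label{sec:T}

\subsection{Preliminaries}
With the convention (\ref{sign}), the divisor axiom gives
\begin{equation}\label{product}
D_\lambda\ast\gamma=D_\lambda\cup\gamma+\sum_{d\ne0}(-1)^{(\kappa,d)}q^d\,(D_\lambda,d)\,Q_d(\gamma),
\qquad
Q_d(\gamma)=\ev_{2*}\big(\ev_1^*\gamma\cap[\Mbar_{0,2}(X,d)]^{\mathrm{vir}}\big).
\end{equation}
The virtual dimension is $2m-1$, so $Q_d$ raises the cohomological degree by $2$. The unit axiom gives $Q_d(1)=0$.

The map $\mu$ is constant on every connected complete curve. Hence $\Mbar_{0,2}(X,d)$ is closed in $\Mbar_{0,2}(\cP,d)\times\mathfrak g^*$, the evaluation maps are proper, and $\ev_1^{-1}(\Lambda)=\ev_2^{-1}(\Lambda)$. Proper pushforward commutes with restriction to open sets. Therefore $Q_d$ preserves the property of being supported on $\Lambda$.

\subsection{Fixed maps}
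We recall the standard localization set-up \cite{Kon,GP}; see \cite{LS} for general targets with finitely many fixed points and invariant curves. The stack $\Mbar_{0,2}(\cP,d)$ is smooth, of dimension $m+(\kappa,d)-1$. An $A$-fixed map $f:C\to\cP$ sends the nodes, marked points and contracted components to fixed points. On every other component it is a cover $z\mapsto z^k$ of an invariant curve, with $0$ and $\infty$ over the fixed points. Each connected component $F$ of the fixed locus is a finite quotient of a product $\widetilde F$ of spaces $\Mbar_{0,n}$, over which only the contracted components vary. Let $N_F$ be the normal bundle of $F$ in $\Mbar_{0,2}(\cP,d)$. Its weights are nonzero rational weights of $A$.

The $T$-fixed maps to $X$ lie in the zero section, so they form the same components $F$. Along the zero section $TX=T\cP\oplus\Omega$, where $\Omega$ is the cotangent bundle, with $\CC^*$-weight $-\hbar$. The virtual localization formula \cite{GP} therefore reads
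\begin{equation}\label{loc}
Q_d(\gamma)|_{\bar w}=e(T_{\bar w}X)\sum_{\bar y}J_d(\bar y,\bar w)\,\gamma|_{\bar y},
\qquad
J_d(\bar y,\bar w)=\sum_F\int_F\frac{e(H^1(C,f^*\Omega))}{e(H^0(C,f^*\Omega))\,e(N_F)} .
\end{equation}
Here $F$ runs over the components on which the two marked points map to $\bar y$ and $\bar w$. Exchanging the marked points shows that $J_d$ is symmetric. We call the integral over $F$ its \emph{contribution}.

\begin{lem}\label{order}
If the maps in $F$ have $r$ noncontracted components, then the contribution of $F$ lies in $\hbar^rS_{(\hbar)}$.
\end{lem}

\begin{proof}
We work on $\widetilde F$. Since $\Omega$ is a subbundle of the trivial bundle with fiber $\mathfrak g^*$, we have $H^0(C,f^*\Omega)=\bigcap_{x\in f(C)}T_x^*\cP$ inside $\mathfrak g^*$. This is a subrepresentation of $T^*_{\bar y}\cP$ that does not vary with $f$. So $H^0$ and $H^1$ form vector bundles, and the denominator in (\ref{loc}) is invertible in $H^*(\widetilde F)\otimes S_{(\hbar)}$.

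Let $C_1,\dots,C_r$ be the noncontracted components. Pullback of forms gives a map $f^*\Omega\to\bigoplus_i\omega_{C_i}$ whose cokernel has finite support. As $C$ is a curve, the induced map
\[H^1(C,f^*\Omega)\longrightarrow\bigoplus_iH^1(C_i,\omega_{C_i})=\CC^r\]
is surjective. The target is a trivial bundle on which $A$ acts trivially and $\CC^*$ acts with weight $-\hbar$. So the numerator is divisible by $\hbar^r$.
\end{proof}

\begin{lem}\label{cover}
Let $f:(\PP^1,0,\infty)\to(\cP,\bar y,\bar w)$ be the cover $z\mapsto z^k$ of an invariant curve, and let $d=f_*[\PP^1]$. The contribution of $f$ is congruent to
\[(-1)^{m+(\kappa,d)}\frac{\hbar}{k\,\epsilon_{\bar y}\,\epsilon_{\bar w}}\pmod{\hbar^2}.\]
\end{lem}

\begin{proof}
The map $f$ is an isolated fixed point with $k$ automorphisms. We compute in the representation ring of a finite cover of $A$. We have $H^1(f^*T\cP)=0$ and $H^0(f^*T\cP)=1+N_F$, where the trivial summand comes from the vector field $z\partial_z$. The invariant form $dz/z$ identifies $\omega_{\PP^1}$ with the ideal sheaf of $\{0,\infty\}$. Hence
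\[H^0(f^*T\cP\otimes\omega_{\PP^1})-H^1(f^*T\cP\otimes\omega_{\PP^1})=1+N_F-T_{\bar y}\cP-T_{\bar w}\cP ,\]
and Serre duality gives
\[H^1(f^*\Omega)-H^0(f^*\Omega)=1+N_F^*-T^*_{\bar y}\cP-T^*_{\bar w}\cP .\]
Now let $\CC^*$ act on every term with weight $-\hbar$. The contribution is
\[\frac1k\cdot\frac{-\hbar}{e(T^*_{\bar y}\cP)\,e(T^*_{\bar w}\cP)}\prod_\nu\frac{-\nu-\hbar}{\nu},\]
where $\nu$ runs over the $m+(\kappa,d)-1$ weights of $N_F$. Each factor of the product is $-1$ modulo $\hbar$.
\end{proof}

\subsection{Classical part}
By linearity we may take $\lambda$ regular. The class $\gamma=(D_\lambda-y\lambda)\cup\stab_+(\bar y)$ is supported on $\Lambda$ and vanishes at $\bar y$. For $\bar w\ne\bar y$, write $\stab_+(\bar y)|_{\bar w}\equiv\hbar g_{\bar w}\pmod{\hbar^2}$ with $g_{\bar w}\in\sym\mathfrak t^*$. By Lemma \ref{key}(2), we have $\gamma=\hbar\sum_{\bar w\ne\bar y}c_{\bar w}\stab_+(\bar w)$, where the $c_{\bar w}$ are constants satisfying
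\begin{equation}\label{factor}
(w\lambda-y\lambda)\,g_{\bar w}=c_{\bar w}\,\epsilon_{\bar w}.
\end{equation}

Suppose $c_{\bar w}\ne0$. Then the linear form $w\lambda-y\lambda$ divides a product of roots, so $w\lambda=y(\lambda+t\alpha)$ for some $\alpha\in R^+$ and $t\ne0$. Since $\lambda+t\alpha$ and $\lambda$ have the same length, $t=-(\lambda,\alpha^\vee)$. Thus $\alpha\in\Phi$ and $\bar w=\overline{y\sigma_\alpha}$.

Now let $w=y\sigma_\alpha$ with $\alpha\in\Phi$. Put $\chi=y\alpha$ and write $\epsilon_{\bar y}=\chi E$, so that $E$ is prime to $\chi$. Then $w\lambda-y\lambda=-(\lambda,\alpha^\vee)\chi$ and $\epsilon_{\bar w}=\sigma_\chi(\epsilon_{\bar y})=-\chi\,\sigma_\chi(E)$. Dividing (\ref{factor}) by $-\chi$ gives
\[(\lambda,\alpha^\vee)\,g_{\bar w}=c_{\bar w}\,\sigma_\chi(E)\equiv c_{\bar w}E\pmod\chi .\]
On the other hand, $\stab_+(\bar y)|_{\bar w}\equiv\stab_+(\bar y)|_{\bar y}\pmod\chi$ by (\ref{gkm}). Compare the coefficients of $\hbar$, using Theorem \ref{def}(2). Modulo $\chi$ we find $g_{\bar w}\equiv0$ if $\chi\in R^+$, and $g_{\bar w}\equiv-E$ if $\chi\in R^-$. So $c_{\bar w}$ is $0$ in the first case and $-(\lambda,\alpha^\vee)$ in the second. Since $(\lambda,\alpha^\vee)=0$ for $\alpha\in R_P^+$, we have proved the following.

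\begin{thm}\label{classical}
For every $y\in W$,
\[D_\lambda\cup\stab_+(\bar y)=y(\lambda)\stab_+(\bar y)-\hbar\sum_{\alpha\in R^+,\ y\alpha\in R^-}(\lambda,\alpha^\vee)\stab_+(\overline{y\sigma_\alpha}).\]
\end{thm}

\subsection{Quantum part}
Fix $d\ne0$. The class $\gamma=Q_d(\stab_+(\bar y))$ has degree $2m+2$ and is supported on $\Lambda$. In this subsection $\equiv$ means congruence modulo $\hbar^2$. By Lemma \ref{order}, all values of $J_d$ are divisible by $\hbar$. So (\ref{modh}) and (\ref{loc}) give
\begin{equation}\label{first}
\gamma|_{\bar w}\equiv(-1)^m\epsilon_{\bar w}^2\,\epsilon_{\bar y}\,J_d(\bar y,\bar w).
\end{equation}

\subsubsection{Case $\bar y\ne\bar w$}
By Lemma \ref{order}, only maps with one noncontracted component matter. A contracted tree attached to that component would carry both marked points, by stability. This is impossible because $\bar y\ne\bar w$. So the map is the $k$-fold cover of $C_{y,\alpha}$, where $\bar w=\overline{y\sigma_\alpha}$ and $d=k\,d(\alpha)$. By Section \ref{sec:curves} there is at most one such pair $(\alpha,k)$. If there is none, then $J_d(\bar y,\bar w)\equiv0$ and $\gamma|_{\bar w}\equiv0$. If there is one, Lemma \ref{cover} and (\ref{first}) give
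\[\gamma|_{\bar w}\equiv(-1)^{(\kappa,d)}\,\frac{\hbar}{k}\,\epsilon_{\bar w}.\]

\subsubsection{Case $\bar y=\bar w$}
Since $Q_d(1)=0$ and $J_d$ is symmetric, (\ref{loc}) gives $J_d(\bar y,\bar y)=-\sum_{\bar u\ne\bar y}J_d(\bar y,\bar u)$. The terms on the right were just computed, so
\[\gamma|_{\bar y}\equiv-(-1)^{(\kappa,d)}\,\hbar\,\epsilon_{\bar y}\sum_{k\,d(\alpha)=d}\frac{\epsilon_{\bar y}}{k\,\epsilon_{\overline{y\sigma_\alpha}}}
=(-1)^{(\kappa,d)}\,\hbar\,\epsilon_{\bar y}\cdot y\Bigg(\sum_{k\,d(\alpha)=d}\frac{\eta_\alpha}{k}\Bigg).\]
The sums are over pairs $\alpha\in\Phi$, $k\ge1$. The equality holds because $\sigma_\alpha$ changes the sign of $\prod_{\beta\in R^+}\beta=\epsilon_{\bar1}\prod_{\beta\in R_P^+}\beta$.

We can now apply Lemma \ref{key}(2). It shows in particular that the last sum is a constant, so $y$ acts trivially on it. This proves the following.

\begin{thm}\label{quantum}
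For every $d\ne0$ and $y\in W$,
\[Q_d(\stab_+(\bar y))=(-1)^{(\kappa,d)}\,\hbar\sum_{k\,d(\alpha)=d}\frac1k\Big(\stab_+(\overline{y\sigma_\alpha})+\eta_\alpha\stab_+(\bar y)\Big).\]
\end{thm}

\subsection{Quantum multiplication}
Insert Theorems \ref{classical} and \ref{quantum} into (\ref{product}). The two signs $(-1)^{(\kappa,d)}$ cancel, and $\frac1k(D_\lambda,k\,d(\alpha))=-(\lambda,\alpha^\vee)$. What remains of the sum over $k\ge1$ is the geometric series $q^{d(\alpha)}/(1-q^{d(\alpha)})$. This proves Theorem \ref{main}. \qed

\begin{rem}\label{rem:sign}
Here is a check of the sign that does not use (\ref{loc}). Let $\cP=\PP^m$ and let $d$ be the class of a line $\ell$. Since $\Omega|_\ell=\omega_\ell\oplus\mathcal O(-1)^{m-1}$, we have $\Mbar_{0,2}(X,d)=\Mbar_{0,2}(\PP^m,d)$, and the obstruction bundle is a trivial line of weight $-\hbar$. This space maps birationally onto $\PP^m\times\PP^m$, so $Q_d(\gamma)=-\hbar\big(\int_{\PP^m}\gamma\big)[\PP^m]$. By Lemma \ref{key}(1), $[T^*_{\bar1}\PP^m]=(-1)^m\stab_+(\bar1)$ and $[\PP^m]=\sum_{\bar w}\stab_+(\bar w)$. Hence
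\[Q_d(\stab_+(\bar1))=(-1)^{m+1}\hbar\sum_{\bar w}\stab_+(\bar w),\]
in agreement with $(\kappa,d)=m+1$. So without the sign in (\ref{sign}), the formula of Theorem \ref{main} would fail for $T^*\PP^2$.
\end{rem}

\section{$G\times\CC^*$-equivariant quantum multiplication}\label{sec:G}

We now deduce Theorem \ref{Gmain}. A $G\times\CC^*$-equivariant class $\gamma$ corresponds to the polynomial $f=\gamma|_{\bar1}$, and then $\gamma|_{\bar w}=wf$. Let $\cB=G/B$, and write $\stab_+(y)$, $y\in W$, for the stable basis of $T^*\cB$.

The variety $\cB\times_\cP T^*\cP$ has a closed embedding $p_1$ into $T^*\cB$ and a projection $p_2$ to $T^*\cP$ with fiber $P/B$. Put $\iota=p_{1*}p_2^*$ and $\iota'=p_{2*}p_1^*$. By localization,
\[\iota(\gamma)|_w=w(e_P)\,\gamma|_{\bar w},\qquad \iota'(\gamma)|_{\bar w}=\sum_{u\in wW_P}\frac{\gamma|_u}{\prod_{\beta\in R_P^+}(-u\beta)} .\]
Both maps preserve the middle degree. They also preserve support over $\mathfrak b^\perp$, because $\mu p_1=\mu p_2$. By Lemma \ref{key}(1), their matrices in the stable bases are constant and can be read off at $\hbar=0$. In particular,
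\begin{equation}\label{iota}
\iota(\stab_+(\bar y))=\sum_{v\in W_P}\stab_+(yv).
\end{equation}

For a simple root $\alpha$, form the operator $1+\iota\iota'$ on $H_T^*(T^*\cB)$ using the parabolic with $I=\{\alpha\}$. It sends $\gamma$ to the class with restrictions
\[\frac{\hbar}{w\alpha}\,\gamma|_w+\frac{w\alpha-\hbar}{w\alpha}\,\gamma|_{w\sigma_\alpha},\qquad w\in W.\]
So it extends $\tilde\sigma_\alpha$, and we denote it by the same symbol. Setting $\hbar=0$ and using $\epsilon_{y\sigma_\alpha}=-\epsilon_y$, we get
\begin{equation}\label{reflection}
\tilde\sigma_\alpha(\stab_+(y))=-\stab_+(y\sigma_\alpha).
\end{equation}
These operators therefore generate the action $\tilde w(\stab_+(y))=(-1)^{l(w)}\stab_+(yw^{-1})$ of $W$, and (\ref{reflection}) holds for every root $\alpha$.

Return to a general $P$, and put $b_\alpha=(\lambda,\alpha^\vee)q^{d(\alpha)}/(1-q^{d(\alpha)})$. Each $v\in W_P$ permutes $\Phi$, with $b_{v\alpha}=b_\alpha$ and $v\sigma_\alpha=\sigma_{v\alpha}v$. So (\ref{iota}) and (\ref{reflection}) give
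\[\sum_{\alpha\in\Phi}b_\alpha\,\tilde\sigma_\alpha\,\iota(\stab_+(\bar y))=-\sum_{\alpha\in\Phi}\sum_{v\in W_P}b_\alpha\stab_+(y\sigma_\alpha v)=-\iota\Big(\sum_{\alpha\in\Phi}b_\alpha\stab_+(\overline{y\sigma_\alpha})\Big).\]
By Theorems \ref{main} and \ref{classical}, the identity
\[\iota(D_\lambda\ast\gamma-D_\lambda\cup\gamma)=\hbar\sum_{\alpha\in\Phi}b_\alpha(\tilde\sigma_\alpha-\eta_\alpha)\,\iota(\gamma)\]
holds on the stable basis, and hence for all $\gamma$ by $S$-linearity. Take $\gamma$ corresponding to $f$, so that $\iota(\gamma)$ corresponds to $e_Pf$. Restricting to the fixed point $1$ and dividing by $e_P$ gives Theorem \ref{Gmain}. \qed

\end{document}
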